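\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemmas}{Lemma}[subsection]
\newtheorem{propositions}[lemmas]{Proposition}
\newtheorem{theorems}[lemmas]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{step}{Step}

\newcommand{\Ascr}{\mathcal A}
\newcommand{\Cscr}{\mathcal C}
\newcommand{\Dscr}{\mathcal D}
\newcommand{\Escr}{\mathcal E}
\newcommand{\Oscr}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\QGr}{QGr}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Qch}{Qch}
\DeclareMathOperator{\ch}{ch}

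\title{A noetherian non-commutative threefold of positive entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the Serre functor of a smooth non-commutative projective
variety acts quasi-unipotently on the numerical Grothendieck group,
provided that this group has finite rank and that the variety has a
noetherian graded coordinate ring satisfying $\chi$. We then show that this
fails when the coordinate ring is allowed to be a $\ZZ$-algebra. The
counterexample is a noetherian threefold with a full strong exceptional
collection. Its canonical twist has the eigenvalue $7+4\sqrt3$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper is about the growth of the Serre functor of a non-commutative
projective variety. On a smooth projective variety, tensoring with the
canonical bundle is a unipotent operation on the Grothendieck group. Bondal
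and Polishchuk \cite{BP} used this to constrain exceptional collections.
Unipotency has since been taken as an axiom in the numerical study of
non-commutative surfaces \cite{TV}. We ask whether, up to roots of unity, it
follows from the other standard requirements on a non-commutative variety:
noetherianity, Serre duality and the existence of a polarization. The answer
turns out to depend on which of the two usual notions of polarization is
used.

Here are the definitions. We work over a field $k$.
\begin{definition}\label{defsmooth}
A $k$-linear abelian category $\Cscr$ is \emph{smooth of dimension $d$} if
it is noetherian, its $\Ext$-groups are finite dimensional, and there is an
autoequivalence $\omega$ of $\Cscr$ with natural isomorphisms
\[
\Ext^i(M,N)\cong \Ext^{d-i}(N,\omega M)^\ast\qquad (i\in\ZZ).
\]
\end{definition}
In such a category $\Ext^i$ vanishes for $i>d$, and the Euler form satisfies
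\begin{equation}\label{eulerserre}
\chi(a,b)=(-1)^d\chi(b,\omega a).
\end{equation}
Hence its left and right radicals agree. We write $N(\Cscr)$ for the
quotient of $K_0(\Cscr)$ by the radical.

As in \cite[\S8.1]{VdB}, a sequence of objects $(O(n))_{n\in\ZZ}$ is called
\emph{strongly ample} if every $M\in\Cscr$ has the following properties.
\begin{itemize}
\item[(A1)] For each $n_0$, the object $M$ is a quotient of a finite sum of
objects $O(-n)$ with $n\ge n_0$.
\item[(A2)] If $i>0$ then $\Ext^i(O(-n),M)=0$ for $n\gg0$.
\end{itemize}
Such a sequence presents $\Cscr$ as $\qgr$ of a noetherian $\ZZ$-algebra
(see \cite{Po} and \cite[\S8.1]{VdB}). If $s$ is an autoequivalence and
$(s^nO)_n$ is strongly ample, we call $(O,s)$ a \emph{strongly ample pair}.
This is the setting of Artin and Zhang. Indeed, let $A$ be a right
noetherian, locally finite $\mathbb N$-graded algebra satisfying the
condition $\chi$. Then the image of $A$ and the degree shift form a strongly
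ample pair in $\qgr(A)$ \cite[Thms.\ 4.5, 7.4]{AZ}.

An automorphism of a lattice is \emph{quasi-unipotent} if its eigenvalues
are roots of unity. In the graded setting our question has a positive
answer.
\begin{theorem}\label{main1}
Let $\Cscr$ be smooth, with $N(\Cscr)$ finitely generated. If $\Cscr$ has a
strongly ample pair then $\omega$ is quasi-unipotent on $N(\Cscr)$.
\end{theorem}
The point of the proof is that $s^c\omega$ is again ample for suitable $c$.
So $\omega$ is a ratio of two ample autoequivalences. Each of these defines
a noetherian graded ring, and such rings have subexponential growth by a
theorem of Stephenson and Zhang \cite{SZ}.

Our main result is that for $\ZZ$-algebras the answer is negative.
\begin{theorem}\label{main2}
Over $\CC$ there is a smooth category $\Cscr$ of dimension three with the
following properties.
\begin{enumerate}
\item $\Cscr$ has a strongly ample sequence consisting of exceptional
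objects.
\item $D^b(\Cscr)$ has a full strong exceptional collection consisting of
six objects of $\Cscr$.
\item The characteristic polynomial of $\omega$ on $K_0(\Cscr)=N(\Cscr)$ is
\[
(t-1)^4(t^2-14t+1).
\]
\end{enumerate}
\end{theorem}
If $T$ is the sum of the objects in (2), then (3) shows that
$\sum_i\dim\Ext^i(T,\omega^nT)$ grows exponentially in $n$. Thus the Serre
functor has positive entropy in the sense of \cite{DHKK}. By
\eqref{eulerserre} the Euler form determines the action of $\omega$ up to
sign, so the two theorems have the following consequence.
\begin{corollary}
The category in Theorem \ref{main2} is not derived equivalent to any smooth
category with a strongly ample pair. In particular it is not derived
equivalent to a smooth category $\qgr(A)$, where $A$ is a right noetherian,
locally finite $\mathbb N$-graded algebra satisfying $\chi$.
\end{corollary}

The category $\Cscr$ is a non-commutative $\PP^1$-bundle over $\PP^2$. Its
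defining bimodule is the structure sheaf of a K3 surface
$W\subset\PP^2\times\PP^2$ of the type studied by Wehler \cite{We}. The two
projections of $W$ are double covers, and their involutions generate an
infinite dihedral group. We show that the product of these involutions
governs the action of $\omega$ on $K_0(\Cscr)$.

\medskip

The closest earlier results concern twisted homogeneous coordinate rings.
Artin and Van den Bergh \cite{AV} used Wehler's surfaces to exhibit an
automorphism $\sigma$ without $\sigma$-ample line bundles. Keeler \cite{Ke}
proved that $\sigma$-ample line bundles exist exactly when $\sigma$ is
numerically quasi-unipotent, and he related this to growth and to
\cite{SZ}. Our proof of Theorem \ref{main1} is in the same spirit. In those
papers the automorphism is an additional datum, and one may discard it. In
Theorem \ref{main2} it is encoded in the Serre functor, so it cannot be
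removed by changing the polarization or by a derived equivalence. Serre
functors of exponential growth are also familiar from wild quivers, but
there no shift of the Serre functor preserves the noetherian module
category.

Non-commutative $\PP^1$-bundles were constructed, and shown to be
noetherian, by Van den Bergh \cite{VdB}. Serre vanishing for them is due to
Nyman \cite{Ny1}. We use these results as stated in \S\ref{secgen}. The
description of the derived category is due to Mori (see \cite{Mo} and the
introduction of \cite{VdB}), and Serre duality to Nyman and to Chan and
Nyman \cite{Ny2,CN}. We include short proofs of these last two facts in our
case, because we need the explicit formulas.

We should be clear about the scope of these results. We know the question
above only in the implicit form of an axiom, not as a published conjecture.
We do not decide whether an example like that in Theorem \ref{main2} exists
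in dimension two. Nor does the example bear on the open problem of whether
noetherian connected graded algebras have finite Gelfand--Kirillov
dimension.

\section{Notations and conventions}
Categories and functors are $k$-linear, and modules are right modules. From
\S\ref{secbundles} on we take $k=\CC$. A sequence of numbers $(a_n)_{n\ge0}$
is \emph{subexponential} if $\limsup_n|a_n|^{1/n}\le1$. For a locally
noetherian Grothendieck category, we regard the bounded derived category of
its noetherian objects as a full subcategory of its derived category.

\section{Ample autoequivalences}
In this section $\Cscr$ is smooth of dimension $d$ and $N(\Cscr)$ is
finitely generated. The group $N(\Cscr)$ is torsion free, so it is a
lattice.

\subsection{Growth}
We need two results from the literature. The first is
\cite[Prop.\ 4.2, Thm.\ 4.5]{AZ} and the second is the main theorem of
\cite{SZ}.
\begin{theorems}\label{AZSZ}
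\begin{enumerate}
\item Let $O$ be an object and $s$ an autoequivalence of a $\Hom$-finite
noetherian abelian category. Assume that every object is a quotient of a
finite sum of objects $s^{-n}O$ with $n>0$. Assume also that every
epimorphism $M\to N$ induces a surjection $\Hom(O,s^nM)\to\Hom(O,s^nN)$ for
$n\gg0$. Then $\bigoplus_{n\ge0}\Hom(O,s^nO)$ is a right noetherian graded
algebra.
\item If $B$ is a right noetherian, locally finite $\mathbb N$-graded
algebra then $(\dim B_n)_n$ is subexponential.
\end{enumerate}
\end{theorems}

\begin{propositions}\label{amplequ}
If $(O,s)$ is a strongly ample pair then $s$ is quasi-unipotent on
$N(\Cscr)$.
\end{propositions}
\begin{proof}
The hypotheses of Theorem \ref{AZSZ}(1) follow from (A1), and from (A2)
applied to the kernel of the epimorphism. Hence $\dim\Hom(O,s^nO)$ is
subexponential. Writing $M$ as a quotient of a finite sum of objects $s^jO$,
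we see that $\dim\Hom(O,s^nM)$ is subexponential for every $M\in\Cscr$.

Given $N\in\Cscr$, choose an exact sequence
$P_{d+1}\to\cdots\to P_0\to N\to0$ in which each $P_l$ is a finite sum of
objects $s^jO$. For $n\gg0$ we have $\Ext^i(P_l,s^nM)=0$ for all $i>0$ and
all $l$. For such $n$, and for $0\le i\le d$, the space $\Ext^i(N,s^nM)$ is
a subquotient of $\Hom(P_i,s^nM)$. So $\chi(N,s^nM)$ is subexponential.

The Euler form is non-degenerate on $N(\Cscr)$. It follows that all
eigenvalues of $s$ have absolute value at most one. Since $s$ is an
automorphism of a lattice, they are roots of unity by Kronecker's theorem.
\end{proof}

\subsection{Twisting an ample pair}
\begin{propositions}\label{twist}
Let $(O,s)$ be a strongly ample pair, and let $g$ be an autoequivalence of
$\Cscr$ with $gs\cong sg$. Then there are an object $O'$ and an integer $c$
such that $(O',s^cg)$ is a strongly ample pair.
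\end{propositions}
\begin{proof}
Call an object \emph{generated} if it is a quotient of $O^{\oplus r}$ for
some $r$.
\begin{step}
We may assume that $sO$ is generated.

By (A1) there is an $l\ge1$ such that $O$ is a quotient of a finite sum of
copies of $s^{-1}O,\ldots,s^{-l}O$. Put $O'=\bigoplus_{j=0}^{l-1}s^{-j}O$.
Each of the displayed summands of $O'$ is a quotient of a finite sum of
copies of $s^{-1}O'$. The pair $(O',s)$ is strongly ample, and we replace
$O$ by $O'$.

Now if $M$ is generated then so is $sM$. By (A1), for arbitrary $M$ the
object $s^nM$ is generated for $n\gg0$.
\end{step}
\begin{step}
Call $M$ \emph{positive} if it is generated and $\Ext^i(O,s^nM)=0$ for all
$i>0$ and $n\ge0$. If
\begin{equation}\label{res}
P_d\to\cdots\to P_0\to M\to0
\end{equation}
is exact and the $P_l$ are positive, then $M$ is positive.

Indeed, $M$ is generated because $P_0$ is. If $K$ is the kernel of the
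leftmost map, dimension shifting gives
$\Ext^i(O,s^nM)\cong\Ext^{i+d+1}(O,s^nK)=0$ for $i>0$ and $n\ge0$.

Note also that positivity is preserved by $s$ and by finite sums, and that
$s^bO$ is positive for some $b$.
\end{step}
\begin{step}
There is an integer $e$, and for each $M$ an integer $e(M)$, such that
$s^{b+em+e(M)}g^mM$ is positive for all $m\ge0$.

For each $M$ choose a sequence \eqref{res} whose terms are finite sums of
objects $s^{-j}O$. Let $e(M)$ be an upper bound for the $j$ that occur.
Apply $s^{a+e(M)}g^m$ to this sequence. By Step 2, if $s^ag^mO$ is positive
then so is $s^{a+e(M)}g^mM$.

Put $e=e(gO)$. Taking $M=gO$ and using induction on $m$, we find that
$s^{b+em}g^mO$ is positive. Taking $M$ arbitrary then gives the claim.
\end{step}
Finally put $t=s^{e+1}g$. By Step 3, $t^mM$ is positive as soon as
$m\ge\max(0,b+e(M))$. For such $m$ the object $M$ is a quotient of a finite
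sum of copies of $t^{-m}O$, and $\Ext^i(t^{-m}O,M)=0$ for $i>0$. So $(O,t)$
is strongly ample.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The object $\omega M$ represents the functor $\Ext^d(M,-)^\ast$. By Yoneda's
lemma $\omega$ therefore commutes, up to isomorphism, with every
autoequivalence. By Propositions \ref{twist} and \ref{amplequ}, both $s$ and
$s^c\omega$ are quasi-unipotent for some $c$. As they commute, $\omega$ is
quasi-unipotent.
\end{proof}

\section{Non-commutative $\PP^1$-bundles over the plane}\label{secbundles}
\subsection{Generalities}\label{secgen}
We recall the construction from \cite{VdB}. Put $X=\PP^2$. Let $\Escr$ be a
coherent sheaf on $X\times X$ whose support is finite over both factors, and
whose two direct images are locally free of rank two. It defines an exact
functor
\[
F\mapsto F\otimes\Escr=\mathrm{pr}_{2\ast}(\mathrm{pr}_1^\ast
F\otimes_{\Oscr_{X\times X}}\Escr)
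\]
on $\Qch(X)$. There are sheaves $\Escr_n$ $(n\in\ZZ)$ of the same kind, with
$\Escr_0=\Escr$, such that $-\otimes\Escr_{n+1}$ is right adjoint to
$-\otimes\Escr_n$.

Let $\Ascr=\bigoplus_{m\le n}\Ascr_{mn}$ be the sheaf $\ZZ$-algebra
generated by $\Ascr_{n,n+1}=\Escr_n$ over $\Ascr_{nn}=\Oscr_X$, whose
relations are the images of the units
$\Oscr_X\to\Escr_n\otimes\Escr_{n+1}$. An object of $\Gr(\Ascr)$ is a
sequence of quasi-coherent sheaves $(N_n)_n$ with a unital associative
action $N_m\otimes\Ascr_{mn}\to N_n$. We write
$e_m\Ascr=\bigoplus_n\Ascr_{mn}$.

Let $\pi:\Gr(\Ascr)\to\QGr(\Ascr)$ be the quotient by the direct limits of
right bounded modules, and let $\Gamma$ be its right adjoint. We have
adjoint functors
\[
f_m^\ast F=\pi(F\otimes e_m\Ascr),\qquad f_{m\ast}M=(\Gamma M)_m.
\]
We will use the following facts.
\begin{theorems}\label{facts}
\begin{enumerate}
\item \cite[Thm.\ 1.2]{VdB} The category $\Gr(\Ascr)$ is locally noetherian.
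\item \cite[Thm.\ 7.1.2]{VdB} For $n\ge m$ the bimodule $\Ascr_{mn}$ is
locally free of rank $n-m+1$ on both sides. The natural complex
\[
0\to e_{m+2}\Ascr\to\Escr_m\otimes e_{m+1}\Ascr\to e_m\Ascr\to0
\]
is exact in all degrees other than $m$.
\item \cite[Cor.\ 3.3 and its proof, Lemma 3.4]{Ny1} If $N\in\Gr(\Ascr)$ is
noetherian, then $N_n\to Rf_{n\ast}\pi N$ is a quasi-isomorphism for
$n\gg0$.
\end{enumerate}
\end{theorems}
Statement (3) is recorded in this form in the proof of
\cite[Lemma 8.1.1]{VdB}.

From now on $\Cscr=\qgr(\Ascr)$ is the category of noetherian objects of
$\QGr(\Ascr)$. Every object of $\Cscr$ is a quotient of a finite sum of
objects $f_m^\ast\Oscr_X(a)$. By (2) the functors
$f_m^\ast:\coh(X)\to\Cscr$ are exact, and there are exact sequences
\begin{equation}\label{euler}
0\to f_{m+2}^\ast F\to f_{m+1}^\ast(F\otimes\Escr_m)\to f_m^\ast F\to0.
\end{equation}

\subsection{The derived category}
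\begin{lemmas}\label{push}
\begin{enumerate}
\item For $M\in D^b(\Cscr)$ and $n\in\ZZ$ we have
$Rf_{n\ast}M\in D^b(\coh X)$, and there is a distinguished triangle
\begin{equation}\label{triangle}
Rf_{n\ast}M\to(Rf_{n+1\ast}M)\otimes\Escr_{n+1}\to Rf_{n+2\ast}M\to.
\end{equation}
\item For $F\in D^b(\coh X)$ we have
\[
Rf_{n\ast}f_m^\ast F\cong
\begin{cases}
F\otimes\Ascr_{mn}&\text{if $n\ge m$,}\\
0&\text{if $n=m-1$,}\\
F[-1]&\text{if $n=m-2$.}
\end{cases}
\]
For $n=m$ the isomorphism is the unit of the adjunction.
\end{enumerate}
\end{lemmas}
\begin{proof}
Every $N\in\Gr(\Ascr)$ gives functorially a complex
\begin{equation}\label{koszul}
0\to N_n\to N_{n+1}\otimes\Escr_{n+1}\to N_{n+2}\to0.
\end{equation}
Suppose $N=\Gamma I$ with $I$ injective. Applying $\Hom(F,-)$ to
\eqref{koszul} then gives the same result as applying $\Hom(-,I)$ to
\eqref{euler} with $m=n$. So \eqref{koszul} is exact in this case, and an
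injective resolution of $M$ yields \eqref{triangle}. By Theorem
\ref{facts}(3), $Rf_{n\ast}M$ is bounded with coherent cohomology for
$n\gg0$. By \eqref{triangle} and descending induction the same holds for all
$n$.

Now let $N=F\otimes e_m\Ascr$ with $F$ coherent, and let $n\ge m-1$. The
complex
\[
0\to\Ascr_{mn}\to\Ascr_{m,n+1}\otimes\Escr_{n+1}\to\Ascr_{m,n+2}\to0
\]
is right exact by the definition of $\Ascr$. Its terms are locally free of
ranks $n-m+1$, $2(n-m+2)$ and $n-m+3$. Hence it is exact, and it stays exact
after tensoring with $F$. Thus \eqref{koszul} is exact for our $N$.

Compare \eqref{koszul} with \eqref{triangle}. By Theorem \ref{facts}(3) and
descending induction, $N_n\to Rf_{n\ast}\pi N$ is a quasi-isomorphism for
all $n\ge m-1$. This map is natural in $F$, so the conclusion extends to
bounded complexes. The case $n=m-2$ now follows from \eqref{triangle}.
\end{proof}

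\begin{propositions}\label{sod}
The functors $f_m^\ast:D^b(\coh X)\to D^b(\Cscr)$ are fully faithful. The
essential image of $f_{m+1}^\ast$ is the kernel of $Rf_{m\ast}$. Thus for
each $m$ there is a semi-orthogonal decomposition
\[
D^b(\Cscr)=\langle f_{m+1}^\ast D^b(\coh X),\ f_m^\ast D^b(\coh X)\rangle.
\]
\end{propositions}
\begin{proof}
Full faithfulness and the vanishing of $Rf_{m\ast}f_{m+1}^\ast$ are
contained in Lemma \ref{push}(2). Suppose that $Rf_{m\ast}M=0$, and let $M'$
be the cone of $f_{m+1}^\ast Rf_{m+1\ast}M\to M$. Then $Rf_{n\ast}M'=0$ for
$n=m$ and $n=m+1$. By \eqref{triangle} this holds for all $n\ge m$. By
Theorem \ref{facts}(3), the cohomology objects of $M'$ are then represented
by right bounded modules. So $M'=0$.
\end{proof}
In particular $D^b(\Cscr)$ has a full exceptional collection of length six,
obtained from two copies of Beilinson's collection. Its total $\Ext$-spaces
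are finite dimensional by Lemma \ref{push}(1). Hence it has a Serre functor
$S$ \cite{BK}. Moreover $K_0(\Cscr)=N(\Cscr)\cong\ZZ^6$.

\subsection{Serre duality}
\begin{propositions}\label{serre}
The category $\Cscr$ is smooth of dimension three, and for $F\in\coh(X)$ we
have
\begin{equation}\label{omega}
\omega f_m^\ast F\cong f_{m+2}^\ast(F(-3)).
\end{equation}
\end{propositions}
\begin{proof}
For $G\in D^b(\coh X)$ there are natural isomorphisms
\[
\Hom(G,Rf_{n\ast}Sf_m^\ast F)\cong\Hom(f_m^\ast F,f_n^\ast G)^\ast
\cong\Hom(F,Rf_{m\ast}f_n^\ast G)^\ast.
\]
Taking $n=m+1$ gives $Rf_{m+1\ast}Sf_m^\ast F=0$. By Proposition \ref{sod}
we get $Sf_m^\ast F\cong f_{m+2}^\ast F'$ for some $F'$. Taking $n=m$ and
using Serre duality on $\PP^2$ gives $Rf_{m\ast}Sf_m^\ast F\cong F(-3)[2]$.
By Lemma \ref{push}(2) the left hand side is $F'[-1]$. Hence the functor
$\omega=S[-3]$ satisfies \eqref{omega}.

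It remains to show that $\omega$ restricts to an autoequivalence of $\Cscr$.
The objects $f_m^\ast\Oscr_X(a)$ generate $\Cscr$. So a complex
$M\in D^b(\Cscr)$ lies in $D^{\ge0}$ if and only if
\[
\Hom(f_m^\ast\Oscr_X(a),M[i])=0\qquad\text{for all $m$, $a$ and all $i<0$.}
\]
By \eqref{omega}, $\omega$ permutes the isomorphism classes of these
generators. Thus $\omega D^{\ge0}=D^{\ge0}$. Passing to left orthogonals
gives $\omega D^{\le0}=D^{\le0}$, and we are done.
\end{proof}

\subsection{A strongly ample sequence}
In \cite[Lemma 8.1.1]{VdB} a strongly ample sequence is constructed under a
positivity hypothesis on $\Ascr$, using twists that grow linearly. If the
twists may grow arbitrarily fast, no hypothesis is needed.
\begin{propositions}\label{ampleseq}
There are integers $a_n$ such that the objects
$O(-n)=f_n^\ast\Oscr_X(-a_n)$ form a strongly ample sequence in $\Cscr$.
\end{propositions}
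\begin{proof}
List the modules $\Oscr_X(a)\otimes e_m\Ascr$, for $a,m\in\ZZ$, as
$P^1,P^2,\ldots$. For $n\ge1$ choose $a_n$ so large that the coherent
sheaves $P^1_n(a_n),\ldots,P^n_n(a_n)$ are globally generated and have no
higher cohomology. Put $a_n=0$ for $n\le0$.

Fix $j$ and let $n\gg0$. The module $P^j_{\ge n}$ is generated by $P^j_n$,
and $P^j_n$ is a quotient of a finite sum of copies of $\Oscr_X(-a_n)$. So
$\pi P^j$ is a quotient of a finite sum of copies of $O(-n)$. Moreover Lemma
\ref{push}(2) gives
\[
\Ext^i(O(-n),\pi P^j)=H^i(X,P^j_n(a_n))=0\qquad(i>0).
\]

An arbitrary $M\in\Cscr$ fits in an exact sequence $0\to K\to P\to M\to0$,
where $P$ is a finite sum of objects $\pi P^j$. This proves (A1). For $i>0$
and $n\gg0$ it also gives an injection
$\Ext^i(O(-n),M)\to\Ext^{i+1}(O(-n),K)$. Since $\Ext^i$ vanishes for $i>3$,
condition (A2) follows by descending induction on $i$.
\end{proof}

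\section{The bundle associated to a Wehler surface}
\subsection{Wehler surfaces}
The material in this subsection is classical \cite{We}. Let
$W\subset\PP^2\times\PP^2$ be the intersection of two general divisors of
bidegrees $(1,1)$ and $(2,2)$. By Bertini's theorem, adjunction and the
Lefschetz theorem, $W$ is a smooth K3 surface. Let $u,v:W\to X$ be the two
projections, and let $H_1,H_2$ be the pullbacks of the class of a line under
$u$ and $v$. Then
\[
H_1^2=H_2^2=2,\qquad H_1H_2=4.
\]
In particular $H_1$ and $H_2$ are linearly independent.

A fiber of $u$ or $v$ is cut out of a plane by a linear form and a quadratic
form. It is infinite only if the linear form vanishes or divides the
quadratic form. Each of these is a condition of codimension three. As $X$ is
a surface and the divisors are general, neither occurs. So $u$ and $v$ are
finite flat double covers.

Let $\sigma$ and $\tau$ be the covering involutions of $u$ and $v$. Since
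$W$ has trivial canonical bundle, the ramification divisors have classes
$3H_1$ and $3H_2$, and
\begin{equation}\label{pushO}
u_\ast\Oscr_W\cong v_\ast\Oscr_W\cong\Oscr_X\oplus\Oscr_X(-3).
\end{equation}
From $H_2+\sigma^\ast H_2=u^\ast u_\ast H_2=4H_1$, and from the analogous
formula for $v$, we get
\[
\sigma^\ast H_1=H_1,\quad\sigma^\ast H_2=4H_1-H_2,\qquad
\tau^\ast H_1=4H_2-H_1,\quad\tau^\ast H_2=H_2.
\]
Hence $\tau^\ast\sigma^\ast$ sends $H_1$ to $-H_1+4H_2$ and $H_2$ to
$-4H_1+15H_2$. Its characteristic polynomial on $\QQ H_1\oplus\QQ H_2$ is
\begin{equation}\label{wehlerpoly}
t^2-14t+1.
\end{equation}

Define automorphisms of $K_0(W)$ by
\[
T_1x=(\sigma^\ast x)(-3H_1),\qquad T_2x=(\tau^\ast x)(-3H_2).
\]
\begin{lemmas}\label{pullpush}
On $K_0(W)$ we have $u^\ast u_\ast=1+T_1$ and $v^\ast v_\ast=1+T_2$.
\end{lemmas}
\begin{proof}
By symmetry it suffices to treat $u$. By flat base change,
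$u^\ast u_\ast$ is the integral functor with kernel $\Oscr_{W\times_XW}$.
The scheme $W\times_XW$ is the union of the diagonal $\Delta$ and the graph
$\Delta_\sigma$ of $\sigma$, which meet along the ramification divisor $R$.
The formula follows from the exact sequence
\[
0\to\Oscr_{\Delta_\sigma}(-R)\to\Oscr_{W\times_XW}\to\Oscr_\Delta\to0.
\qedhere
\]
\end{proof}

\subsection{The action on the Grothendieck group}
We apply \S\ref{secbundles} with $\Escr=\Oscr_W$. Then
$F\otimes\Escr_0=v_\ast u^\ast F$. By duality for the finite map $u$, whose
relative dualizing sheaf is $\Oscr_W(3H_1)$, the left adjoint of this
functor is
\begin{equation}\label{leftadj}
G\otimes\Escr_{-1}=u_\ast\bigl((v^\ast G)(3H_1)\bigr).
\end{equation}
By Proposition \ref{sod} we have
$K_0(\Cscr)=f_0^\ast K_0(X)\oplus f_1^\ast K_0(X)$. So there is a unique
homomorphism $r:K_0(\Cscr)\to K_0(W)$ with
\[
rf_0^\ast=u^\ast,\qquad rf_1^\ast=v^\ast.
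\]
\begin{lemmas}\label{intertwine}
We have $r\omega=T_2T_1r$.
\end{lemmas}
\begin{proof}
By Proposition \ref{sod} it suffices to check this on classes $f_0^\ast x$
and $f_{-1}^\ast x$, where $x\in K_0(X)$. Note that $u^\ast x$ is
$\sigma$-invariant and $v^\ast x$ is $\tau$-invariant. Hence
\[
u^\ast(x(-3))=T_1u^\ast x,\qquad v^\ast(x(-3))=T_2v^\ast x.
\]

From \eqref{euler} with $m=0$ and Lemma \ref{pullpush} we get
\[
rf_2^\ast=v^\ast v_\ast u^\ast-u^\ast=T_2u^\ast.
\]
Together with \eqref{omega} this yields
\[
r\omega f_0^\ast x=T_2u^\ast(x(-3))=T_2T_1rf_0^\ast x.
\]

Since $u_\ast\sigma^\ast=u_\ast$, we may rewrite \eqref{leftadj} as
$x\otimes\Escr_{-1}=u_\ast T_1^{-1}v^\ast x$. From \eqref{euler} with $m=-1$
we now get
\[
rf_{-1}^\ast=(1+T_1)T_1^{-1}v^\ast-v^\ast=T_1^{-1}v^\ast.
\]
Therefore
\[
r\omega f_{-1}^\ast x=v^\ast(x(-3))=T_2v^\ast x=T_2T_1rf_{-1}^\ast x.
\qedhere
\]
\end{proof}

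\begin{lemmas}\label{symm}
For $a,b\in K_0(\Cscr)$ we have $\chi_W(ra,rb)=\chi(a,b)+\chi(b,a)$.
\end{lemmas}
\begin{proof}
Both sides are symmetric in $a$ and $b$. Let $x,y\in K_0(X)$. If
$a=f_1^\ast x$ and $b=f_0^\ast y$, then Lemma \ref{push}(2) gives
$\chi(b,a)=0$ and
\[
\chi(a,b)=\chi_X(x,v_\ast u^\ast y)=\chi_W(v^\ast x,u^\ast y).
\]
If $a=f_0^\ast x$ and $b=f_0^\ast y$, then \eqref{pushO} and Serre duality
on $X$ give
\[
\chi_W(u^\ast x,u^\ast y)=\chi_X(x,y)+\chi_X(x,y(-3))
=\chi_X(x,y)+\chi_X(y,x).
\]
This is the required formula, since $f_0^\ast$ is fully faithful. The case
of $f_1^\ast$ is the same.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The category $\Cscr$ is smooth of dimension three by Proposition
\ref{serre}. Part (1) is Proposition \ref{ampleseq}. The objects occurring
there are exceptional because $f_n^\ast$ is fully faithful.

For (2), consider the sequence
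\[
f_1^\ast\Oscr_X(-2),\ f_1^\ast\Oscr_X(-1),\ f_1^\ast\Oscr_X,\
f_0^\ast\Oscr_X(1),\ f_0^\ast\Oscr_X(2),\ f_0^\ast\Oscr_X(3).
\]
It is a full exceptional collection by Proposition \ref{sod}, and each half
of it is strong. By Lemma \ref{push}(2),
\[
\Ext^i(f_1^\ast\Oscr_X(-b),f_0^\ast\Oscr_X(a))=H^i(W,\Oscr_W(aH_1+bH_2)).
\]
For $a\ge1$ and $b\ge0$ the divisor $aH_1+bH_2$ is ample. So this group
vanishes for $i>0$ by Kodaira's theorem, and the collection is strong.

For (3), consider the composition
\[
\rho=\ch\circ\, r:K_0(\Cscr)\otimes\QQ\to H^\ast(W,\QQ).
\]
Its image is the four dimensional space
\[
U=H^0(W,\QQ)\oplus(\QQ H_1\oplus\QQ H_2)\oplus H^4(W,\QQ),
\]
so its kernel has dimension two. By Lemma \ref{intertwine}, $\omega$
preserves the kernel and acts on $U$ as $T_2T_1$. This operator preserves
the decreasing filtration by cohomological degree, and it acts on the
associated graded space as $\tau^\ast\sigma^\ast$. By \eqref{wehlerpoly} its
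characteristic polynomial on $U$ is $(t-1)^2(t^2-14t+1)$.

Finally let $a\in\ker\rho$. By Riemann--Roch and Lemma \ref{symm} we have
$\chi(a,b)=-\chi(b,a)$ for all $b$. By \eqref{eulerserre} we also have
$\chi(a,b)=-\chi(b,\omega a)$. As $\chi$ is non-degenerate, $\omega a=a$. So
the kernel contributes the remaining factor $(t-1)^2$.
\end{proof}

\end{document}
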